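\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{tm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\hfk}{\widehat{HFK}}
\newcommand{\cfa}{\widehat{CFA}}
\newcommand{\thk}{\operatorname{th}}

\begin{document}

\title{Essential Tori and Perfect Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an essential torus in a knot complement forces the knot Floer homology to spread over many diagonals. The thickness of a satellite knot is at least the product of the Thurston norms on the two sides of the torus, apart from one family in which it may be smaller by one. It follows that a prime perfect (or thin) knot is hyperbolic, a $(2,2k+1)$ torus knot, or a winding number zero satellite of a trefoil. The last possibility really occurs. As an application, we reduce Rasmussen's question about the signatures of perfect knots to the hyperbolic case.
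\end{abstract}

\maketitle

\section{Introduction}

This paper is about the way in which the topology of a knot complement shows up in the gradings on knot Floer homology. The group $\hfk(J)$, defined by Ozsv\'ath and Szab\'o \cite{OSknots} and by Rasmussen \cite{Ras}, has a homological grading $M$ and an Alexander grading $A$. We take coefficients in $\F=\Z/2$ and set $\delta=M-A$. The \emph{thickness} $\thk(J)$ is the difference between the largest and smallest values of $\delta$ on $\hfk(J)$. Following \cite{Ras}, we call $J$ \emph{perfect} if $\thk(J)=0$. Such knots are now often called thin. Their Floer homology is determined by the Alexander polynomial and the invariant $\tau$. All alternating knots are perfect \cite{OSalt}, and so are all quasi-alternating knots \cite{MO}.

Perfection is an algebraic condition, and we would like to know what it says about the knot. For alternating knots there is a model answer, due to Menasco \cite{Men}: a prime alternating knot is hyperbolic unless it is a $(2,2k+1)$ torus knot. Boyer, Gordon and Hu \cite{BGH} showed that the branched double cover of a prime satellite knot is never an L-space, which extends this to quasi-alternating knots. For perfect knots, satellites have been excluded one family of patterns at a time. Dey \cite{Dey} did this for cables, Petkova and Wong \cite{PW} for twisted Mazur patterns, and Bodish \cite{Bod} for generalizations of these. Here we treat all patterns at once.

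\subsection{The thickness of a satellite}
Let $K\subset S^3$ be a nontrivial knot of genus $g$. A \emph{pattern} is a knot $P$ in the solid torus $V$ which is not contained in a ball. We write $P(K)$ for the satellite and $w$ for the winding number of $P$. The \emph{norm} $N$ of $P$ is the Thurston norm of the class of a punctured meridian disk in the exterior of $P$ in $V$. For example, a $(p,q)$ cable has $N=p-1$, and a Whitehead double has $N=1$. The norm vanishes only when $P$ meets some meridian disk once, in which case $P(K)$ is the connected sum of $K$ with $P(U)$, where $U$ is the unknot.

\begin{tm}\label{main}
For every pattern $P$ and every nontrivial knot $K$,
\[
\thk(P(K))\ \ge\ N\,(2g-1),
\]
except possibly when $N=1$, $w=0$, and $K$ is fibered with $|\tau(K)|=g$. In that case $\thk(P(K))\ge 2g-2$.
\end{tm}

The number $2g-1$ is the Thurston norm of a Seifert surface for $K$, so the bound is the product of the norms on the two sides of the companion torus. It is attained, for instance, by the $(2,3)$ and $(3,4)$ cables of the right-handed trefoil and by the $(2,7)$ cable of the $(2,5)$ torus knot. These are L-space knots, and the formula of \cite{OSlens} gives thicknesses $1$, $2$ and $3$. Thickness is a lower bound for the Turaev genus \cite{Low}, so the theorem also shows that every $(p,q)$ cable of $K$ has Turaev genus at least $(p-1)(2g-1)$.

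\subsection{Perfect knots}
A connected sum is perfect if and only if its summands are, so it is enough to consider prime knots.

\begin{tm}\label{classify}
Let $J$ be a prime perfect knot. Then one of the following holds.
\begin{enumerate}
\item $J$ is hyperbolic.
\item $J$ is a $(2,2k+1)$ torus knot.
\item $J$ is a satellite. Every essential torus in its complement bounds a trefoil exterior, and the corresponding pattern has $w=0$ and $N=1$.
\end{enumerate}
\end{tm}

In view of the results quoted above, one might expect the third case to be an artifact of the proof. It is not.

\begin{tm}\label{example}
There is a prime satellite knot which is perfect. It has genus one, and its knot Floer homology has rank $17$.
\end{tm}

Thus the literal analogue of Menasco's theorem fails for perfect knots, and the exception in Theorem~\ref{main} cannot be removed.

\subsection{The signature}
Rasmussen asked in \cite[\S 6.4]{Ras} whether every perfect knot satisfies $\tau=-\sigma/2$. (Our sign convention gives the right-handed trefoil $\sigma=-2$.) The proof of Theorem~\ref{main} describes the exceptional patterns well enough to give

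\begin{tm}\label{signature}
If $\tau=-\sigma/2$ for all hyperbolic perfect knots, then the same is true for all perfect knots.
\end{tm}

We do not settle the hyperbolic case, so Rasmussen's question remains open. Nor do we list all of the patterns which occur in case (3) of Theorem~\ref{classify}.

\subsection{The method}
We use the description of bordered Floer homology \cite{LOT} by immersed curves, due to Hanselman, Rasmussen and Watson \cite{HRW1,HRW2}. The companion gives a curve in the plane of height $2g-1$, and the pattern gives a curve of width at least $N$. The grading of an intersection point $(x,y)$ contains the term $2xy$. If the same extreme point of the pattern curve meets both the top and the bottom of the companion curve, we get two generators whose gradings differ by at least the product of the width and the height. Most of the work lies in the case where it does not.

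The idea of looking for surviving generators in extremal gradings is due to Hedden and Levine \cite{HL}, and its version for corners of curves is in \cite{HRW1}. Hanselman \cite{Han} used the gradings on these curves in a related way to study cosmetic surgeries. Curves associated to general patterns appear in \cite{CH} and \cite[\S 5]{BHS}.

Section~\ref{curves} reviews the theory and puts the grading in the form we need. Section~\ref{two} describes the two curves. Theorem~\ref{main} is proved in Section~\ref{proof}, and the other theorems in Section~\ref{perfect}.

\section{Immersed curves}\label{curves}

\subsection{The pairing theorem}
Identify the universal cover of the torus $\partial V$ with $\R^2$, so that the Seifert longitude $\lambda$ of $K$ is the horizontal unit vector and the meridian $\mu$ is the vertical one. The lifts of the basepoint form a translate of $\Z^2$. We call them \emph{pegs}, and we call a vertical line through pegs a \emph{column}.

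By \cite{HRW1}, the bordered invariant of the exterior of $K$ is a collection of closed immersed curves in the punctured torus, decorated with local systems. The module $\cfa(V,P)$ of \cite[\S 11.4]{LOT} has a similar description, except that some components may be arcs with ends at the puncture. This follows from the classification in \cite{HKK,KWZ}; see also \cite[\S 5]{BHS}.

The gradings on these modules specify lifts to the plane. The companion gives a multicurve $\gamma$ which is invariant under horizontal translation. The pattern gives a multicurve $\Gamma$ which is invariant under vertical translation and lies in a vertical strip. The homology class of a closed component of the pattern curve is a multiple of $\mu$. Translation by $\mu$ changes the Alexander grading by $w$, so this multiple can be nonzero only if $w=0$.

The pairing theorem \cite[Theorem 11.19]{LOT}, in the form given in \cite{HRW1,KWZ}, identifies $\hfk(P(K))$ with the intersection Floer homology of $\Gamma$ and $\gamma$. When the curves are in minimal position, each crossing contributes a nonzero summand, whose dimension is the product of the ranks of the two local systems. The only other contributions come from pairs of parallel closed components.

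\subsection{Pulling tight}
Components of $\Gamma$ which can be homotoped into a small neighborhood of a peg contribute nothing to the pairing, and we discard them. A closed component is \emph{loose} if it is homotopic to a straight line missing the pegs. Every other component can be pulled tight, as in \cite[\S 7]{HRW1}. It then consists of straight \emph{segments}, each joining two pegs and containing no other peg, together with \emph{corners} where it wraps around a peg.

Suppose a segment has an end at the peg $q$, and points away from $q$ in the direction $\theta$. If we travel along it towards $q$, then either the curve stops at $q$, or it wraps around $q$ through a signed angle $\omega$ and leaves in the direction $\theta+\omega$. We have $|\omega|\ge\pi$, with equality when the curve goes straight past the peg. The \emph{sweep} of the corner is the interval between $\theta$ and $\theta+\omega$. It is an interval in $\R$, defined up to translation by $2\pi\Z$.

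Tight curves lift to geodesics in the completed universal cover of the punctured plane, which is a CAT(0) space. Two such lifts which have separated never meet again. So each of the following gives a crossing which cannot be removed, and hence a generator of $\hfk(P(K))$:
\begin{itemize}
\item a transverse intersection in the interiors of two segments;
\item a common segment, at whose two ends $\Gamma$ departs on opposite sides of $\gamma$;
\item the configuration at a peg described in Lemma~\ref{corner} below.
\end{itemize}

\subsection{The $\delta$-grading}\label{grading}
Let $\alpha$ be a doubly periodic $1$-form on the complement of the pegs with $d\alpha=-dx\wedge dy$, which near each peg differs from the angular form of period one by a smooth form. By averaging, we may take $\alpha$ to be invariant under rotation by $\pi$ about each peg. It is then invariant under rotation by $\pi$ about the midpoint of any segment, so its integral along a segment is zero. The forms
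\[
\alpha_h=\alpha-y\,dx,\qquad \alpha_v=\alpha+x\,dy
\]
are closed and have period one around each peg. They are invariant under horizontal and vertical translation, respectively, and $\alpha_v-\alpha_h=d(xy)$.

We use the following form of the bordered grading (see \cite[Chapter 10]{LOT}, \cite[\S 2]{HRW2} and \cite[\S 2]{Han}). For a suitable choice of origin, the curves carry real valued \emph{phases} $\phi_\gamma$ and $\phi_\Gamma$, invariant under horizontal and vertical translation respectively, with
\[
d\phi_\gamma=\frac{d\psi}{\pi}-2\alpha_h,\qquad d\phi_\Gamma=\frac{d\psi}{\pi}-2\alpha_v .
\]
Here $\psi$ is the angle of the tangent line. Up to an overall sign and an additive constant, neither of which affects the thickness, the $\delta$-grading of a crossing $p=(x,y)$ is
\begin{equation}\label{delta}
\delta(p)=\phi_\Gamma(p)+2xy-\phi_\gamma(p)-\vartheta/\pi ,
\end{equation}
where $\vartheta\in(0,\pi)$ is the counterclockwise angle from $\gamma$ to $\Gamma$. The pegs lie at heights $y\in\Z+\frac12$, and $2x$ is an integer on each column.

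\smallskip
\noindent{\bf Remark:} Let us indicate how this matches the usual formulation. The function $\phi_\Gamma+2xy$ satisfies the same differential equation as $\phi_\gamma$. So (\ref{delta}) is constant as a crossing moves in a homotopy, and it changes by $1-2k$ across a bigon covering $k$ pegs. This is the standard rule for $M$. A lift of a generator together with a phase is a representative of its coset in the Heisenberg grading group of \cite{LOT}, and the term $2xy$ is the commutator in that group. The two periodic elements determine the positions of the axes. For $M$, the axis $x=0$ lies midway between two columns. Passing from $M$ to $\delta$ subtracts a function which is constant on components and changes by $w$ under vertical translation, and this just moves the axis by $w/2$.
\smallskip

To compute with tight curves, we draw a corner as a small circular arc joined to two radial segments. A segment has a phase at each of its two ends.

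\begin{lem}\label{rules}
Along a segment from $(x_1,y_1)$ to $(x_2,y_2)$, the phase $\phi_\Gamma$ changes by $-(x_1+x_2)(y_2-y_1)$, and $\phi_\gamma$ changes by $(y_1+y_2)(x_2-x_1)$. Across a corner, either phase changes by $-1$ if $\omega>0$ and by $+1$ if $\omega<0$. On the circular arc it takes the intermediate value, which we call the phase of the corner.
\end{lem}

\begin{proof}
On a segment, only the forms $x\,dy$ and $-y\,dx$ contribute. At a corner with $\omega>0$, the tangent turns by $-\pi/2$ on entering the arc and again on leaving it. Along the arc itself, $d\psi/\pi$ cancels with twice the angular form. The case $\omega<0$ is the same with the signs reversed.
\end{proof}

\begin{lem}\label{corner}
Suppose that $\gamma$ has a corner of phase $c$ and sweep $[a,b]$ at the peg $q=(x,y)$. Suppose that a segment of $\Gamma$ has an end at $q$, with phase $\phi$ and direction $\theta\in(a,b)$. If $\Gamma$ stops at $q$, or if $\theta+\omega\notin[a,b]$, then $\hfk(P(K))$ has a generator with
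\[
\delta=\phi+2xy-c-\tfrac12 .
\]
\end{lem}

\begin{proof}
Draw the corner of $\gamma$ with larger radius than that of $\Gamma$. The two lifts then cross exactly once, where the given segment meets the circular arc of $\gamma$ at a right angle. Now apply (\ref{delta}).
\end{proof}

Since $\Gamma$ is vertically periodic and $\gamma$ is horizontally periodic, any end of a segment of $\Gamma$ can be made to meet any corner of $\gamma$. The $x$ coordinate of the meeting point comes from $\Gamma$, and the $y$ coordinate comes from $\gamma$.

\section{The two curves}\label{two}

\subsection{The companion}
We recall the shape of $\gamma$ from \cite[\S 4]{HRW2}, \cite{Han} and \cite{Han2}. It crosses each column at integer heights, and the crossings at height $A$ account for $\hfk(K,A)$. The crossings are joined by arcs which stay close to the column. Arcs on one side record the vertical arrows in the knot Floer complex, and arcs on the other side record the horizontal arrows. There is one further strand, which runs from height $-\tau(K)$ on one column to height $\tau(K)$ on the next column to the right. Finally, $\gamma$ and its phases are invariant under rotation by $\pi$ about the point at height zero on a column.

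Set $n=2g-1$ and $h=n/2$. By \cite{OSgenus}, the highest crossings are at height $g$, so the highest pegs which $\gamma$ touches are at height $h$.

\begin{lem}\label{companion}
After replacing $K$ by its mirror if necessary, $\gamma$ has a \emph{top corner} at height $h$ with sweep $[-\frac\pi2,b]$ and a \emph{bottom corner} at height $-h$ with sweep $[\frac\pi2,b+\pi]$. They have the same phase $c$, and one of the following holds.
\begin{enumerate}
\item $b=3\pi/2$.
\item $K$ is fibered, $\tau(K)=g$, and $b=\pi+\arctan n$. A segment $E$ of slope $n$ joins the bottom corner on one column to the top corner on the next, and has phase $c-\frac12$ at both ends. The other segments adjacent to these corners are vertical and have phase $c+\frac12$. If $g\ge2$, there is also a corner at height $h-1$ with phase $c$ and sweep $[\frac\pi2,b']$, where $b'\ge 3\pi/2$.
\end{enumerate}
\end{lem}

\begin{proof}
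By symmetry, it is enough to describe the top corner. Suppose first that some crossing at height $g$ is attached to two arcs. Both arcs head downward. If $e$ is the corresponding generator of the knot Floer complex over $\F[U,V]$, they represent arrows $e'\to U^ke$ and $e\to V^le''$. (When there is a local system, each generator should be read as a vector space.)

We claim that if either arc has length one, then the curve continues along another downward arc. Suppose that $l=1$. The term $U^kVe''$ in $\partial^2e'$ must cancel. The only horizontal arrow leaving $e'$ is the given one, so the cancelling term comes from a path whose second step is a horizontal arrow into $e''$. Horizontal arrows raise the Alexander grading, so this arrow starts below $e''$, as claimed. The case $k=1$ is dual. Thus when $\gamma$ is pulled tight, it comes vertically up to the peg at height $h$, passes over it, and goes vertically down again. This is case (1).

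Otherwise, every crossing at height $g$ is attached to the strand joining adjacent columns. Then $\hfk(K,g)$ has rank one and $|\tau(K)|=g$, so $K$ is fibered \cite{Ghi,Ni}. We may assume that $\tau(K)=g$. The strand arrives at the top crossing from the left, and $\gamma$ continues along a downward arc on the right. If this arc has length one, the next piece of $\gamma$ can neither return to height $g$ nor be the strand, so it also heads downward. Hence the top corner is clockwise and joins the tightened strand $E$ to a vertical segment. The phases follow from Lemma~\ref{rules}.

Baldwin and Vela-Vick \cite{BVV} showed that the top generator of a nontrivial fibered knot is an end of an arrow of length one. So the arc on the right does have length one, and $\gamma$ next passes counterclockwise around the left side of the peg at height $h-1$. By Lemma~\ref{rules}, this corner has phase $c$.
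\end{proof}

\subsection{The pattern}
We first justify the description of patterns of norm zero. Choose a norm minimizing surface whose boundary curves on each torus are coherently oriented. One of its components meets $\partial V$ in a single meridian, and this component is not a disk, since $P$ is not contained in a ball. If $N=0$ it must be an annulus whose other boundary is a meridian of $P$, so $P$ meets a meridian disk once. From now on we assume that $N\ge1$.

Loose components of $\Gamma$ are vertical lines. Their position is forced by the grading.

\begin{lem}\label{loose}
A loose component of $\Gamma$ is homotopic to the line $x=0$. Any other component which runs straight up a column forever lies on the column $x=0$.
\end{lem}

\begin{proof}
Consider a curve which runs straight up the column $x$. A loose line can be pushed into this position. By Lemma~\ref{rules}, each segment changes the phase by $-2x$, and each peg changes it by $\pm1$. The total change over a period is zero. Since $2x$ is an integer, either $x=0$, or $|x|=\frac12$ and every peg is passed on the side facing $x=0$. In the first case the pegs are passed on both sides, so the curve is not loose.
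\end{proof}

Let $r$ be the maximum of $|x|$ over the segments of $\Gamma$.

\begin{lem}\label{width}
$\Gamma$ has at least one segment, and $2r\ge N$.
\end{lem}

\begin{proof}
Glue a trefoil exterior to $V$, taking its Seifert longitude to $\mu$ and its meridian to $\pm\lambda$. Call the resulting closed manifold $Y$. A punctured meridian disk of $V$ and a Seifert surface for the trefoil fit together to give a relative homology class $S$ in the exterior of $P\subset Y$. This exterior is irreducible and the gluing torus is incompressible, so $S$ has Thurston norm $N+1$ \cite[Proposition 3.5]{EN}. Give the exterior two meridional sutures. Sutured Floer homology detects the Thurston norm \cite[\S 7]{FJR}, so it is nonzero in two relative $\mathrm{Spin}^c$ structures whose difference evaluates to at least $N+1$ on $S$.

On the other hand, this sutured Floer homology is the pairing of $\Gamma$ with the curve of the trefoil exterior \cite{Zar}. Because of the way we glued, a lift of that curve is vertically periodic, and when pulled tight it lies in a strip $u\le x\le u+1$ between adjacent columns. The different values of $u$ index the evaluations of relative $\mathrm{Spin}^c$ structures on $S$, with consecutive values differing by $\lambda\cdot S=\pm1$. If all the components of $\Gamma$ were loose, only one value of $u$ would contribute. So $\Gamma$ has a segment, and a contributing $u$ satisfies $-r-1\le u\le r$. Therefore $N+1\le 2r+1$.
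\end{proof}

\section{Proof of the inequality}\label{proof}

Theorem~\ref{main} follows from a more precise statement. Mirroring $P$ and $K$ together changes neither $N$ nor the thickness, so we may assume that $K$ is as in Lemma~\ref{companion}.

\begin{prop}\label{precise}
Either $\thk(P(K))\ge 2rn$, or all of the following hold:
\begin{enumerate}
\item $K$ is as in case (2) of Lemma~\ref{companion}, and $r=\frac12$;
\item every segment of $\Gamma$ joins the columns $x=\pm\frac12$ and has slope $2g$;
\item $\Gamma$ has a loose component, and $w=0$;
\item $\thk(P(K))\ge 2g-2$.
\end{enumerate}
\end{prop}

Indeed, $2r\ge N$ by Lemma~\ref{width}, and $r=\frac12$ forces $N=1$. We prove the proposition in four steps. Rotation by $\pi$ about the origin preserves $\gamma$, its phases, and formula (\ref{delta}). We are therefore free to rotate $\Gamma$ and exchange the columns $x=\pm r$.

\subsection{Vertical segments}
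Suppose that one of the columns $x=\pm r$ contains a vertical segment of $\Gamma$. We may assume it is $x=r$. Extend the segment to a maximal chain of consecutive vertical segments with $|\omega|=\pi$ at each intermediate peg. The chain has finite length $\ell\ge1$, by Lemma~\ref{loose}. At each of its ends, $\Gamma$ either stops or has $|\omega|>\pi$.

At the lower end we have $\theta=\pi/2$. This lies in the sweep of the top corner, and $\theta+\omega\notin[-\frac\pi2,\frac{3\pi}2]$. So Lemma~\ref{corner} applies to the lower end and the top corner. In the same way, it applies to the upper end and the bottom corner. Let $\phi_-$ and $\phi_+$ be the phases at the lower and upper ends. The gradings of the two generators differ by
\[
(\phi_-+2rh)-(\phi_+-2rh)=\phi_--\phi_++2rn .
\]
By Lemma~\ref{rules}, $\phi_--\phi_+\ge 2r\ell-(\ell-1)>0$. Thus $\thk(P(K))>2rn$.

\subsection{Shallow segments}
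From now on we assume that neither of the columns $x=\pm r$ contains a vertical segment, and that $\Gamma$ touches the column $x=r$. Let $s$ be any segment whose right end $R$ is on this column. Let $m$ be its slope, and let $\phi_R$ be its phase at $R$. Its direction at $R$ is an angle $\theta\in(\frac\pi2,\frac{3\pi}2)$. If $\Gamma$ does not stop at $R$, it leaves in a direction which again points to the left. Since $|\omega|\ge\pi$, this gives
\begin{equation}\label{exit}
\theta+\omega\notin[-\tfrac\pi2,\tfrac{5\pi}2].
\end{equation}
The angle $\theta$ is always in the sweep of the bottom corner. Hence Lemma~\ref{corner} produces a generator in grading
\[
\delta_0=\phi_R-2rh-c-\tfrac12 .
\]
If $\theta<b$, the lemma also applies to the top corner, and gives a generator in grading $\delta_0+2rn$. The condition $\theta<b$ always holds in case (1) of Lemma~\ref{companion}, and in case (2) it holds when $m<n$.

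It remains to consider case (2) with $m\ge n$. We will use the copy of $E$ which runs from $B=(r-1,-h)$ to $T=(r,h)$.

\subsection{Steep segments}

\begin{lem}\label{steep}
If $m>n$ and $m\neq n+1$, there is a generator with $\delta\ge\delta_0+2rn$.
\end{lem}

\begin{proof}
Translate $s$ so that $R=(r,h+1)$. It meets the column $x=r-1$ at height $h+1-m$. Write $\phi^h=\phi_\Gamma+2xy$. Along a straight piece of either curve, $\phi^h$ and $\phi_\gamma$ change by the integral of $-2\alpha_h$.

Suppose first that $m>n+1$. Then $s$ crosses $E$ at an interior point $p$. The triangle $pTR$ has no pegs in its interior, and its angle at $p$ is $\vartheta$. The integral of $\alpha_h$ along $TR$ is zero. Remove small sectors at $T$ and $R$, whose angles add up to $\pi-\vartheta$, and apply Stokes' theorem to $\alpha_h$. We get
\[
\bigl[(c-\tfrac12)-\phi_\gamma(p)\bigr]+\bigl[\phi^h(p)-\phi^h(R)\bigr]=-1+\vartheta/\pi .
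\]
Since $\phi^h(R)=\phi_R+2r(h+1)$, equation (\ref{delta}) gives $\delta(p)=\delta_0+2r(n+1)$.

Now suppose that $n<m<n+1$. Then $s$ crosses the vertical segment of $\gamma$ just above $B$, at an interior point $p$. The quadrilateral $pBTR$ has no pegs in its interior, and its angle at $p$ is $\vartheta$. The integrals of $\alpha_h$ along $BT$ and $TR$ vanish. The same calculation gives
\[
\bigl[(c+\tfrac12)-\phi_\gamma(p)\bigr]+\bigl[\phi^h(p)-\phi^h(R)\bigr]=-2+\vartheta/\pi ,
\]
so $\delta(p)=\delta_0+2r(n+1)-2$. As $m$ is not an integer, $s$ has horizontal extent at least two. Thus $2r\ge2$, and $\delta(p)\ge\delta_0+2rn$.
\end{proof}

\begin{lem}\label{critical}
If $m=n$, or if $m=n+1$ and $r\ge1$, there is a generator with $\delta\ge\delta_0+2rn$.
\end{lem}

\begin{proof}
Since $m$ is an integer, the left end $L$ of $s$ is on the column $x=r-1$. Its direction is $\theta_L=\arctan m$, and its phase is $\phi_R+(2r-1)m$. If $\Gamma$ does not stop at $L$, let $\omega_L$ be its wrapping angle there.

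Suppose that $r\ge1$, and put $L$ at the top corner, whose sweep is $[-\frac\pi2,\pi+\arctan n]$. Lemma~\ref{corner} applies unless $m=n$ and $\omega_L=\pi$. When it applies, the resulting generator has
\[
\delta=\phi_R+(2r-1)m+2(r-1)h-c-\tfrac12=\delta_0+(2r-1)(m+n)\ \ge\ \delta_0+2rn .
\]

We are left with the case in which $m=n$ and either $\omega_L=\pi$ or $r=\frac12$. Translate $s$ so that it coincides with $E$, and travel along it from $B$ to $T$. The peg $B$ is on the left of $\gamma$, and the peg $T$ is on its right. At either peg, $\Gamma$ departs on the same side of $\gamma$ as the peg if it stops there, if it wraps in the opposite direction from $\gamma$, or if it wraps in the same direction but farther.

At $T$, one of these things happens by (\ref{exit}). At $B$, the curve $\gamma$ wraps clockwise from $\theta_L$ to $-3\pi/2$. If $\omega_L=\pi$, then $\Gamma$ wraps in the opposite direction. If $r=\frac12$, then $L$ is on the column $x=-r$, so either $\Gamma$ stops or it leaves in a direction pointing to the right. In the latter case $\theta_L+\omega_L\notin[-\frac{3\pi}2,\frac{3\pi}2]$.

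So in all cases $\Gamma$ crosses $\gamma$ from left to right along $E$. We may place the crossing near $T$, with $\vartheta$ arbitrarily close to $\pi$. Its grading is
\[
\phi_R+2rh-(c-\tfrac12)-1=\delta_0+2rn. \qedhere
\]
\end{proof}

\subsection{The exceptional case}
Suppose that $\thk(P(K))<2rn$. By the preceding steps, we are in case (2) of Lemma~\ref{companion}, $r=\frac12$, there are no vertical segments, and every segment has slope $n+1=2g$. This gives parts (1) and (2) of Proposition~\ref{precise}.

To prove part (3), pair $\Gamma$ with the line $y=0$, which is the curve of the unknot. Each vertical translation class of segments contributes $2g$ crossings. Since $\hfk(P(U))$ has odd rank, there must be a loose component. Its homology class is a nonzero multiple of $\mu$, so $w=0$.

Part (4) is vacuous if $g=1$, so assume that $g\ge2$. Choose $s$ so that at its right end $\Gamma$ either stops or has $\omega<0$. This is possible, because one of the two segments at any corner has $\omega<0$. Then Lemma~\ref{corner} applies to $R$ and the corner at height $h-1$. It gives a generator in grading
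\[
\phi_R+(h-1)-c-\tfrac12=\delta_0+2g-2 .
\]
This completes the proof of Proposition~\ref{precise}, and of Theorem~\ref{main}. \qed

\section{Perfect knots}\label{perfect}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{classify}]
By Thurston's theorem, $J$ is hyperbolic, a torus knot, or a satellite. If $3\le p<q$, the Alexander polynomial of the $(p,q)$ torus knot begins $1-t+t^p$. By \cite{OSlens}, the generators corresponding to the second and third terms have $\delta$-gradings differing by $p-2$, so this knot is not perfect.

An essential torus in the complement of $J$ gives a description $J=P(K)$ with $K$ nontrivial. If $N=0$, then $J=P(U)\#K$. Since $J$ is prime, $P$ would then be the core of $V$, and the torus would be boundary parallel. Hence $N\ge1$. Now Theorem~\ref{main} shows that $N=1$, $w=0$, and $K$ is a fibered knot of genus one with $\tau=\pm1$. So $K$ is a trefoil.
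\end{proof}

\subsection{A perfect satellite}
Let $A_+$ be an annulus whose core is the right-handed trefoil with framing $+2$, and let $A_-$ be its mirror image. Let $J$ be the boundary of the surface obtained by plumbing $A_+$ and $A_-$. Knots built in this way have been considered before; Levine \cite{Lev} computed their $\tau$ invariants. The point of our choice is that the two trefoils shift the gradings by opposite amounts.

\begin{proof}[Proof of Theorem~\ref{example}]
The Seifert matrix is $\left(\begin{smallmatrix}2&1\\0&-2\end{smallmatrix}\right)$, so $\Delta_J(t)=-4t+9-4t^{-1}$. Thus $J$ has genus one and is prime. The plumbed surface lies in a solid torus whose core is that of $A_+$, so $J$ has winding number zero in this solid torus. It is not contained in a ball there, because changing the framing of $A_+$ changes the Alexander polynomial. Hence $J$ is a satellite of the trefoil.

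For two annuli $A$ and $A'$, let $G(A,A')$ be the knot Floer homology of the boundary of their plumbing in Alexander grading one. It is a vector space graded by $M$. Cheng, Hedden and Sarkar \cite{CHS} proved that the extremal knot Floer homology of a Murasugi sum is the graded tensor product of those of the summands, up to a shift which depends only on the genera and numbers of boundary components. If $H_\pm$ are the positive and negative Hopf bands, it follows that
\[
G(A_+,A_-)\otimes G(H_-,H_+)\cong G(A_+,H_+)\otimes G(H_-,A_-).
\]
The knot corresponding to $(H_-,H_+)$ is the figure eight, so $G(H_-,H_+)=\F_{(1)}$, where the subscript is the grading. The knot corresponding to $(A_+,H_+)$ is the $2$-twisted positive Whitehead double of the right-handed trefoil, and Hedden's formula \cite{Hed} gives $G(A_+,H_+)=\F^2_{(-1)}$. The knot corresponding to $(H_-,A_-)$ is its mirror, so $G(H_-,A_-)=\F^2_{(3)}$. Therefore
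\[
\hfk(J,1)=\F^4_{(1)},\qquad \hfk(J,-1)=\F^4_{(-1)} .
\]

There is a differential on $\hfk(J)$ which lowers $M$ by one, strictly lowers $A$, and has homology $\F_{(0)}$. In a suitable basis, a generator with $A=0$ either survives, is the boundary of a generator with $A=1$, or maps to a generator with $A=-1$. In each case it has $M=0$. So $J$ is perfect, and the Alexander polynomial shows that $\hfk(J)$ has rank $4+9+4=17$.
\end{proof}

By \cite{BGH}, the branched double cover of $J$ is not an L-space. In particular, $J$ is not quasi-alternating.

\subsection{The signature}
We show that a perfect satellite can be replaced by a simpler perfect knot with the same invariants.

\begin{prop}\label{reduce}
Let $J$ be a prime perfect satellite knot. Then there is a perfect knot $J_0$ with $\tau(J_0)=\tau(J)$, $\sigma(J_0)=\sigma(J)$, and $\dim\hfk(J_0)<\dim\hfk(J)$.
\end{prop}

\begin{proof}
After taking a mirror image, we can write $J=P(K)$, where $K$ is the right-handed trefoil and $\Gamma$ is as in Proposition~\ref{precise}. Thus $w=0$, and $\Gamma$ consists of loose lines together with components made of segments of slope two.

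For each integer $k$, the pairing of $\Gamma$ with a line of slope $k$ computes the Floer homology of a knot $P_k$. This knot is obtained from $P(U)=P_0$ by twisting along a meridian of $V$. Let $J_0=P_2$. A line of slope two misses all the segments of $\Gamma$, so $\hfk(J_0)$ is the contribution of the loose lines. Each loose line crosses both this line and the curve of the trefoil exactly once. Thus $\hfk(J_0)$ is also a summand of $\hfk(J)$. It is a proper summand, since the segments contribute generators to $\hfk(J)$.

We claim that this inclusion preserves both gradings. If we forget the knot $P$, then $\Gamma$ is replaced by the curve of the solid torus, which is a single vertical line. Its crossing with the other curve generates $\widehat{HF}(S^3)$, and so has $M=0$. This reference line is parallel to the loose lines. The homological grading of the crossing on a loose line is therefore the constant difference between its phase and that of the reference line, whichever of the two curves we pair with.

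Since $w=0$, the Alexander grading is a grading on the components of $\Gamma$, up to an additive constant which is fixed by the symmetry of the Alexander polynomial. Let $\chi_k(t)$ be the Euler characteristic of the pairing with a line of slope $k$, computed without this constant. It depends only on the homology class of the line. So it is an affine function of $k$, and $\chi_0$ is also the Euler characteristic for $J$. We have $\chi_k(1)=\pm1$, and $\chi_k$ is symmetric about the exponent $\chi_k'(1)/\chi_k(1)$. This exponent is an affine function of $k$, and it is bounded because $\Gamma$ occupies only finitely many Alexander gradings. Hence it is constant, which proves the claim.

It follows that $J_0$ is perfect and lies on the same diagonal as $J$, so $\tau(J_0)=\tau(J)$. Because $w=0$, we have $\sigma(J)=\sigma(P_0)$ \cite{Lith}. The knots $P_0$ and $P_2$ differ by twisting along a circle with linking number zero. They therefore have Seifert matrices whose difference is a symmetric matrix of rank at most one, and $|\sigma(J)-\sigma(J_0)|\le2$. Finally, the sign of $\Delta(-1)$ is $(-1)^{\sigma/2}$ for any knot, and it is $(-1)^\tau$ for a perfect knot. So $\sigma(J)\equiv\sigma(J_0)\pmod 4$, and the two signatures are equal.
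\end{proof}

\begin{proof}[Proof of Theorem~\ref{signature}]
Suppose there is a perfect knot with $\tau\ne-\sigma/2$, and choose one whose knot Floer homology has the smallest possible rank. It is prime, since $\tau$ and $\sigma$ are additive and the rank is multiplicative under connected sum. It is not a $(2,2k+1)$ torus knot, since these satisfy the equality. It is not a satellite, by Proposition~\ref{reduce}. By Theorem~\ref{classify}, it is hyperbolic.
\end{proof}

\end{document}
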